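\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\epsilon}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\sp#1{\langle #1\rangle}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sgn}{sgn}

\title{Linear forms and uniformity for unbounded functions on $\F_p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gowers and Wolf showed that the average of a bounded function over a square-independent system of linear forms on $\F_p^n$ is small if the function has small Fourier coefficients, and Manners made the dependence polynomial. For a function bounded by $M$, such as the normalized characteristic function of a sparse set, these results require the coefficients to be smaller than a negative power of $M$. We obtain a polynomial threshold that does not depend on $M$, assuming only that $|f|$ has average at most 1 on every affine subspace of codimension polylogarithmic in $M$. Some power of $\log M$ is necessary. No bound on the Cauchy-Schwarz complexity and no pseudorandom majorant are needed.

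The proof combines the theorem for bounded functions with the method of Kelley and Meka. Lower bounds for the average are deduced from upper bounds by means of a matrix inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L_1,\dots,L_m$ be linear forms in $d$ variables over $\F_p$. For real-valued functions $f_1,\dots,f_m$ on $\F_p^n$, write
\[\Lambda(f_1,\dots,f_m)=\E_{x\in(\F_p^n)^d}\prod_{i=1}^m f_i(L_i(x)).\]
The system is \emph{square independent} if the tensors $L_i\otimes L_i$ are linearly independent. For odd $p$ this says that the quadratic forms $L_i^2$ are linearly independent.

Gowers and Wolf \cite{GW1} discovered that this is the condition under which small Fourier coefficients force $\Lambda$ to be small. The main theorem of \cite{GW2} states that if the system is square independent and has Cauchy-Schwarz complexity at most 2, and $f$ takes values in $[-1,1]$, then $|\Lambda(f,\dots,f)|\leq\eps$ as soon as $\|f\|_{U^2}\leq\exp(-\exp(\eps^{-O(1)}))$. The restriction on the Cauchy-Schwarz complexity was removed in \cite{GW3,HHL}. Manners then obtained a polynomial bound, first for six forms in three variables \cite{M1} and later in general. Since $\|f\|_{U^2}^2\leq\|\hat f\|_\infty$ when $|f|\leq1$, his result \cite[Theorem 1.1.5]{M2} has the following special case.

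\begin{theorem}[Manners]\label{manners}
For every square-independent system over $\F_p$ there is a constant $c\in(0,1]$ such that, for all $n$ and all $f_1,\dots,f_m:\F_p^n\to[-1,1]$,
\[|\Lambda(f_1,\dots,f_m)|\leq\min_j\|\hat f_j\|_\infty^c.\]
\end{theorem}

For bounded functions only the value of $c$ is left to improve. For sparse sets much more is at stake. To count configurations in a set $A$ of density $\alpha$ with a small relative error, one must consider $f=\alpha^{-1}1_A-1$, which is bounded by $M=1/\alpha$ and not by 1. After rescaling, Theorem \ref{manners} asks that $\|\hat f\|_\infty\leq(\eps/M)^{O(1)}$. The polynomial inverse theorems now available \cite{GGMT,GP} also concern bounded functions, and lose a power of $M$ in the same way.

Our main result removes this loss. It says that the hypothesis $|f|\leq1$ need only hold on average over large affine subspaces.

\begin{theorem}\label{main}
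For every square-independent system over $\F_p$ there is a constant $C$ with the following property. Let $0<\eps\leq1/2$ and $M\geq2$, and let $f_1,\dots,f_m:\F_p^n\to[-M,M]$ satisfy
\begin{equation}\label{hyp}
\E_{y\in V}|f_i(y)|\leq1\quad\text{for every affine subspace $V$ with }\codim V\leq(\eps^{-1}\log_2M)^C.
\end{equation}
If $\|\hat f_j\|_\infty\leq\eps^C$ for some $j$, then $|\Lambda(f_1,\dots,f_m)|\leq\eps$.
\end{theorem}

Functions with values in $[-1,1]$ satisfy \eqref{hyp} automatically, and $\|\hat f\|_\infty\leq\|f\|_{U^2}$. So Theorem \ref{main} contains the main theorem of \cite{GW2} and, up to the value of the exponent, Theorem \ref{manners}. We use Theorem \ref{manners} in the proof and do not improve its exponent. The gain is in the dependence on $M$. In Section \ref{remarks} we show that, unless the forms are linearly independent, the codimension in \eqref{hyp} has to grow like a power of $\log M$.

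For sets we obtain the following.

\begin{corollary}\label{sets}
For every square-independent system over $\F_p$ there is a constant $C$ with the following property. Let $A_1,\dots,A_m\subseteq\F_p^n$ have densities $\alpha_1,\dots,\alpha_m\geq\alpha>0$, let $0<\eta\leq1/2$ and $\lambda\geq1$, and suppose that each $A_i$ has density at most $\lambda\alpha_i$ in every affine subspace of codimension at most $(\lambda\eta^{-1}\log_2(2/\alpha))^C$.
\begin{itemize}
\item[(i)] If $|\widehat{1_{A_i}}(\xi)|\leq(\eta/\lambda)^C\alpha_i$ for all $i$ and all $\xi\neq0$, then $\Lambda(1_{A_1},\dots,1_{A_m})$ lies between $(1-\eta)\prod_i\alpha_i$ and $(1+\eta)\prod_i\alpha_i$.
\item[(ii)] If $\lambda\leq1+\eta$, then $\Lambda(1_{A_1},\dots,1_{A_m})=(1+O_m(\eta))\prod_i\alpha_i$.
\end{itemize}
\end{corollary}

The closest earlier results are of the type of (ii). Kelley and Meka \cite{KM} proved such a statement for three-term progressions. Filmus, Hatami, Hosseini and Kelman \cite{FHHK} extended their method to \emph{binary} systems, in which each form involves its own pair of variables. Those systems have Cauchy-Schwarz complexity 1, and the proof goes through a counting lemma for sparse graphs. That route is not available for a system such as
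\[x,\quad x+y,\quad x+z,\quad x+y+z,\quad x+2y+3z,\quad 2x+3y+6z,\]
which for $p>5$ is square independent but has Cauchy-Schwarz complexity 2 \cite{M2}. Theorem \ref{main} may also be compared with the transference principles of Green and Tao \cite{GT} and Conlon, Fox and Zhao \cite{CFZ}. These allow much sparser sets, but they assume a majorant for which the counts of certain larger linear systems are already known.

The proof has three stages. Theorem \ref{manners} shows that the dual functions of the system are close to short trigonometric polynomials. For such functions we prove that the upper bound \eqref{hyp} passes to products of many translates. Next, we use this to count configurations when all the $f_i$ are of this special kind. Finally, we replace arbitrary functions by special ones, one at a time, passing to a subspace at each step.

Several of the ingredients are borrowed. Section \ref{spread} adapts arguments from \cite{KM,BS,KLM}. Replacing a function by a dual function is a familiar device \cite{CFZ,PP,M2}. Our two uses of duality follow \cite{G,GW2,RTTV}. To the best of our recollection, one-sided comparisons of shifted products in the spirit of Lemma \ref{shift} also occur in a 2026 preprint of OpenAI on quasipolynomial bounds in Szemer\'edi's theorem. We have not been able to consult it, and we use no result from it. The only substantial results that we quote are Theorems \ref{manners} and \ref{ap}.

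\section{Convolutions of spread functions}\label{spread}

We begin with some conventions. The letter $G$ denotes a finite-dimensional vector space over $\F_p$, and all functions are real-valued. Norms and inner products on $G$ are defined by averages, and those of Fourier transforms by sums. We write $\E_Vf$ for the average of $f$ over $V$, and
\[T_hf(y)=f(y+h),\qquad f\circ g(h)=\E_yf(y)g(y+h),\qquad\mu_A=\frac{|G|}{|A|}1_A.\]
A function on an affine subspace $y+K$ is regarded as a function on $K$. Nothing will depend on the choice of $y$.

Implied constants depend only on $p$ and the system. The letters $Q$ and $R$ denote integers that are at least 2. Most statements below have the form ``for every $Q$ there is $R=Q^{O(1)}$ such that\dots''. Each of them holds for every $G$, and remains true if $R$ is increased.

\begin{definition}
Let $\|f\|_{[R]}$ be the maximum of $\E_V|f|$ over all affine subspaces $V$ of codimension at most $R$. We call $f$ \emph{$(Q,R)$-spread} if $\|f\|_\infty\leq e^Q$ and $\|f\|_{[R]}\leq1$.
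\end{definition}

The restriction of a $(Q,R+k)$-spread function to an affine subspace of codimension at most $k$ is $(Q,R)$-spread. Also, if $f$ is $(Q,R)$-spread and $q\geq2$, then $\|f\|_{q/(q-1)}\leq e^{Q/q}$, so H\"older's inequality gives
\begin{equation}\label{holder}
|\sp{f,D}|\leq e^{Q/q}\|D\|_q\quad\text{for every function }D.
\end{equation}
The first lemma supplies us with spread functions.

\begin{lemma}\label{localize}
Suppose that $0\leq u\leq e^Q$ and $\E u\geq e^{-Q}$. Then for every $R$ there is an affine subspace $V$ of codimension at most $4QR^2$ such that $\E_Vu\geq\E u$ and $\|u|_V\|_{[R]}\leq(1+1/R)\E_Vu$.
\end{lemma}

\begin{proof}
Start with $V=G$. While the last inequality fails, pass to an affine subspace of $V$, of codimension at most $R$ in $V$, that witnesses the failure. Each step multiplies $\E_Vu$ by at least $e^{1/(2R)}$, so there are at most $4QR$ steps.
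\end{proof}

We shall need almost-periodicity, which goes back to Croot and Sisask \cite{CS} and Sanders \cite{S}. The following version is a consequence of \cite[Theorem 3.2]{SS}; see also \cite{BS}.

\begin{theorem}\label{ap}
Let $0<\eta<1$, let $A,A'\subseteq G$ have density at least $\beta$, and let $S\subseteq G$. Then there is a subspace $K$ of codimension $O(\eta^{-2}\log^4(2/(\eta\beta)))$ such that
\[|\sp{\mu_K*\mu_A*\mu_{A'},1_S}-\sp{\mu_A*\mu_{A'},1_S}|\leq\eta.\]
\end{theorem}

The next result is due to Kelley and Meka. We need it for functions rather than sets, so we give the proof.

\begin{lemma}\label{km}
For every $Q$ there is $R=Q^{O(1)}$ such that every non-negative $(Q,R)$-spread function $w$ satisfies $\|w\circ w\|_Q\leq1+1/Q$.
\end{lemma}

\begin{proof}
Put $F=w\circ w$ and $\eta=1/(4Q)$. Choose an integer $q\geq Q$, with $q=Q^{O(1)}$, such that $(1+2\eta)^q\leq\frac\eta4(1+4\eta)^q$. If the lemma fails for $w$, then $\|F\|_q>1+4\eta$. Let $S=\{F>1+2\eta\}$.

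Choose $a_1,\dots,a_q\in G$ and $t,t'\in[0,1]$ uniformly and independently. Put $u=e^{-qQ}\prod_lT_{a_l}w$, $A=\{u>t\}$ and $A'=\{u>t'\}$. The expectation of $1_A\circ1_{A'}$ is $e^{-2qQ}F^q$. Hence the expectation of $\sp{1_A\circ1_{A'},1-\frac2\eta1_{G\setminus S}}$ is at least
\[e^{-2qQ}\Bigl(\|F\|_q^q-\frac2\eta(1+2\eta)^q\Bigr)\geq\frac12e^{-2qQ}.\]
Fix a choice for which this value is attained or exceeded. Then $A$ and $A'$ have density at least $\frac12e^{-2qQ}$, and $\sp{\mu_A\circ\mu_{A'},1_S}\geq1-\eta/2$.

Theorem \ref{ap}, applied to $-A$ and $A'$, gives a subspace $K$ of codimension $Q^{O(1)}$ such that $\sp{\mu_K*(\mu_A\circ\mu_{A'}),1_S}\geq1-\eta$. Therefore $\|F*\mu_K\|_\infty\geq(1-\eta)(1+2\eta)>1$. But if $R\geq\codim K$, then $F*\mu_K=w\circ(w*\mu_K)\leq1$, a contradiction.
\end{proof}

By cutting an arbitrary function into spread pieces, we can deduce a version in which only one of the two functions is spread.

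\begin{lemma}\label{onespread}
For every $Q$ there is $R=Q^{O(1)}$ such that if $w$ is non-negative and $(Q,R)$-spread, and $0\leq u\leq e^Q$, then
\[u\circ w(h)\leq(1+1/Q)\E u+e^{-Q}\]
for all $h$ outside a set of density at most $e^{-Q}$.
\end{lemma}

\begin{proof}
Let $q=8Q^2$, and let $R_1\geq q$ be given by Lemma \ref{km} for the parameter $q$. Since $q$ is even, any two functions $v,v'$ satisfy
\begin{equation}\label{decouple}
\|v\circ v'\|_q^q=\sum_{\xi_1+\dots+\xi_q=0}\prod_l\overline{\hat v(\xi_l)}\,\hat{v'}(\xi_l)\leq\|v\circ v\|_q^{q/2}\|v'\circ v'\|_q^{q/2},
\end{equation}
by the Cauchy-Schwarz inequality.

As long as what remains of $u$ has mean at least $e^{-3Q}$, apply Lemma \ref{localize} to it with parameters $3Q$ and $R_1$, and split off its restriction to the resulting affine subspace. This process ends, and it writes $u$ as a sum of non-negative pieces and a non-negative remainder of mean less than $e^{-3Q}$. Each piece $v$ is supported on some $V=y+K$ of codimension at most $12QR_1^2$, and $v/((1+1/R_1)\E_Vv)$ is $(q,R_1)$-spread on $V$.

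If $R\geq R_1+12QR_1^2$, then $w$ is $(q,R_1)$-spread on each coset of $K$. Applying \eqref{decouple} and Lemma \ref{km} with $h$ ranging over one coset of $K$ at a time, we find that $\|v\circ w\|_q\leq(1+1/q)^2\E v$. Summing over the pieces and adding the remainder gives
\[\|u\circ w\|_q\leq(1+1/q)^2\E u+e^{-2Q}.\]
By Markov's inequality, $u\circ w$ exceeds $1+1/(4Q)$ times this bound on a set of density at most $(1+1/(4Q))^{-q}\leq e^{-Q}$. The lemma follows.
\end{proof}

\section{Introducing structured functions}

From now on the system is square independent. In particular, no form is a multiple of another, so $(L_i(x),L_j(x))$ is uniformly distributed on $G^2$ when $i\neq j$. In this section and the next two we assume that $m\geq2$.

We would like to say that a product of random translates of a spread function is again spread. In general this is false. If $w$ is the normalized characteristic function of a quadratic variety of high rank, then $w\cdot T_hw$ is supported on an affine subspace of small codimension. Lemma \ref{onespread} does not exclude this, because the subspace changes with $h$ and there are too many subspaces for a union bound. We shall therefore work at first with functions for which only a few subspaces matter.

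Given functions $f_j$ for $j\neq i$, their \emph{$i$th dual function} is
\[D(y)=\E_{x\in G^d:\,L_i(x)=y}\prod_{j\neq i}f_j(L_j(x)),\]
so that $\Lambda(f_1,\dots,f_m)=\sp{f_i,D}$ for every $f_i$.

\begin{definition}
Let $\D_i(G)$ be the convex hull of the $i$th dual functions of functions with values in $[-1,1]$. We call $w$ \emph{$(Q,i)$-structured} if $e^{-Q}w\in\D_i(G)$.
\end{definition}

A $(Q,i)$-structured function is bounded by $e^Q$. The $i$th dual function of functions bounded by $e^Q$ is $(mQ,i)$-structured.

\begin{lemma}\label{closure}
The set $\D_i(G)$ contains all constants in $[-1,1]$ and is closed under translations and products. If $D\in\D_i(G)$ and $K$ is a subspace, then $D|_K\in\D_i(K)$.
\end{lemma}

\begin{proof}
The assertion about constants is clear. For the others it is enough to consider dual functions $D$ and $D'$, of $(f_j)$ and $(f_j')$ say. If $L_i(z)=h$, then $T_hD$ is the dual function of $(T_{L_j(z)}f_j)$. Now let $z$ range over $\ker L_i\subseteq G^d$. Then $DD'$ is the average of the dual functions of $(f_j\cdot T_{L_j(z)}f_j')$, and $D|_K$ is the average of the dual functions, formed in $K$, of $((T_{L_j(z)}f_j)|_K)$.
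\end{proof}

Square independence, beyond the fact that no two forms are proportional, is needed in Sections 3--5 only through the next lemma.

\begin{lemma}\label{approx}
If $w$ is $(Q,i)$-structured, then there is a function $P$ with at most $e^{O(Q)}$ non-zero Fourier coefficients such that $\|P\|_\infty\leq e^{O(Q)}$ and $\|w-P\|_1\leq e^{-Q}$.
\end{lemma}

\begin{proof}
Put $D=e^{-Q}w$, $\tau=\frac12e^{-2Q}$ and $\delta=\tau^{1/c}$, with $c$ as in Theorem \ref{manners}. We claim that $D=P_0+g$ with $\|\hat P_0\|_1\leq\delta^{-1}$ and $\|g\|_1\leq\tau$. If not, then the Hahn-Banach theorem gives a function $\phi$ with $\|\phi\|_\infty=1$ and
\[\sp{D,\phi}>\delta^{-1}\|\hat\phi\|_\infty+\tau.\]
The left-hand side is at most 1, so $\|\hat\phi\|_\infty<\delta$. But then Theorem \ref{manners} gives $\sp{D,\phi}\leq\delta^c=\tau$, a contradiction.

Delete the Fourier coefficients of $P_0$ that have modulus less than $\tau^2\delta$. This changes $P_0$ by at most $\tau$ in $L_2$ and leaves at most $(\tau\delta)^{-2}$ coefficients. Let $P$ be $e^Q$ times the result.
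\end{proof}

We can now reverse the quantifiers in Lemma \ref{onespread}, so that a typical $h$ works for all subspaces at once.

\begin{lemma}\label{shift}
For every $Q$ there is $R=Q^{O(1)}$ with the following property. Let $u$ and $w$ be non-negative and $(Q,i)$-structured, with $\|w\|_{[R]}\leq1$. Then for all $h$ outside a set of density at most $e^{-Q}$, every affine subspace $V$ of codimension at most $Q$ satisfies
\[\E_V(u\cdot T_hw)\leq(1+1/Q)\E_Vu+1/Q.\]
\end{lemma}

\begin{proof}
Put $\tau=p^{-Q}/(8Q)$. Two applications of Lemma \ref{approx}, with parameters $O(Q)$, give first $P$ and then $P'$, each with $e^{O(Q)}$ non-zero Fourier coefficients, such that
\[\|u-P\|_1\leq\tau e^{-Q}\qquad\text{and}\qquad\|P\|_\infty\|w-P'\|_1\leq\tau.\]
Then $\|u\cdot T_hw-P\cdot T_hP'\|_1\leq2\tau$ for every $h$. Moreover, there is a set $S$ of $e^{O(Q)}$ frequencies, not depending on $h$, that supports the Fourier transforms of $P$ and of every $P\cdot T_hP'$.

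Given $V=y+K$ of codimension at most $Q$, let $V'=y+K'$, where $(K')^\perp$ is the span of $K^\perp\cap S$. Since $K^\perp\cap S=(K')^\perp\cap S$, a function with Fourier transform supported on $S$ has the same average over $V$ and $V'$. Both sets have density at least $p^{-Q}$, so
\begin{equation}\label{compare}
|\E_V(u\cdot T_hw)-\E_{V'}(u\cdot T_hw)|\leq\frac1{2Q}\qquad\text{and}\qquad|\E_Vu-\E_{V'}u|\leq\frac1{4Q}.
\end{equation}

There are at most $(|S|+1)^Qp^Q=e^{O(Q^2)}$ possibilities for $V'$. For each of them, apply Lemma \ref{onespread} to $u\mu_{V'}$ and $w$, with parameter a sufficiently large constant multiple of $Q^2$. By the union bound, for all $h$ outside a set of density $e^{-Q}$, every $V'$ satisfies
\[\E_{V'}(u\cdot T_hw)=(u\mu_{V'})\circ w(h)\leq(1+1/Q)\E_{V'}u+\frac1{8Q}.\]
Combining this with \eqref{compare} proves the lemma.
\end{proof}

The codimension is the same on both sides of this inequality, so it can be iterated many times.

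\begin{corollary}\label{products}
For every $Q$ there is $R=Q^{O(1)}$ with the following property. Let $q\leq Q$, and let $w_1,\dots,w_q$ be non-negative and $(Q,i)$-structured, with $\|w_l\|_{[R]}\leq1$. If $h_1,\dots,h_q$ are independent and uniform in $G$, then $\|\prod_lT_{h_l}w_l\|_{[Q]}\leq2$ with probability at least $1-e^{-Q}$.
\end{corollary}

\begin{proof}
Put $Q_1=4Q^2$, $u_0=1$ and $u_l=u_{l-1}\cdot T_{h_l}w_l$. Each $u_l$ is $(Q_1,i)$-structured by Lemma \ref{closure}. By Lemma \ref{shift}, for any fixed $h_1,\dots,h_{l-1}$ we have
\[1+\|u_l\|_{[Q]}\leq(1+1/Q_1)\bigl(1+\|u_{l-1}\|_{[Q]}\bigr)\]
with probability at least $1-e^{-Q_1}$. It remains to observe that $2(1+1/Q_1)^q\leq3$ and $qe^{-Q_1}\leq e^{-Q}$.
\end{proof}

\section{Counting with structured functions}

Corollary \ref{products} and H\"older's inequality lead quickly to an upper bound for $\Lambda$ on structured spread functions. A lower bound is less obvious. The one in \cite{KM} rests on the positivity of the Fourier transform of $w\circ w$, and a general system is not a convolution. We get round this by proving the upper bound for certain \emph{signed} combinations of averages.

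\begin{proposition}\label{matrix}
Let $2\leq k\leq m$. For every $Q$ there is $R=Q^{O(1)}$ with the following property. Let $\pi$ be a probability distribution on a set $\Omega$ of size at most $e^Q$, and let $U$ be a real orthogonal matrix indexed by $\Omega$. Let $a_s$ $(s\in\Omega)$ be $(Q,1)$-structured, let $b_t$ $(t\in\Omega)$ be $(Q,2)$-structured, and let $w_i$ $(3\leq i\leq k)$ be $(Q,i)$-structured. If all these functions are non-negative and $(Q,R)$-spread, then
\begin{equation}\label{signed}
\Bigl|\E_{x\in G^d}\sum_{s,t\in\Omega}U_{st}\sqrt{\pi_s\pi_t}\;a_s(L_1(x))\,b_t(L_2(x))\prod_{i=3}^kw_i(L_i(x))\Bigr|\leq1+1/Q.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $k$. When $k=2$, the average is the Euclidean inner product of $(\sqrt{\pi_s}\,\E a_s)_s$ with the image under $U$ of $(\sqrt{\pi_t}\,\E b_t)_t$. Both vectors have length at most 1.

Now let $k\geq3$. Write $\Phi(x)$ for the expression being averaged in \eqref{signed}, with the factor $w_k(L_k(x))$ left out. Since $U$ is orthogonal, $|\Phi|\leq e^{mQ}$. Let $D(y)$ be the average of $\Phi$ over $\{L_k(x)=y\}$, and put $q=4mQ^2$. By \eqref{holder}, the left-hand side of \eqref{signed} is at most $e^{Q/q}\|D\|_q$. As $q$ is even,
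\[\|D\|_q^q=\E_{z_1,\dots,z_q\in\ker L_k}\ \E_{x\in G^d}\prod_{l=1}^q\Phi(x+z_l).\]

For fixed $z_1,\dots,z_q$, the inner average has the form that appears in \eqref{signed}, with $k-1$ in place of $k$. The index set is $\Omega^q$, the distribution is $\pi^{\otimes q}$, the orthogonal matrix is $U^{\otimes q}$, and the functions are
\[\prod_lT_{L_1(z_l)}a_{s_l},\qquad\prod_lT_{L_2(z_l)}b_{t_l},\qquad\prod_lT_{L_i(z_l)}w_i\quad(3\leq i<k).\]
There are at most $2e^{qQ}+m$ of them, and they are structured with parameter $qQ$. Let $R'$ be given by the inductive hypothesis for the parameter $qQ$.

For each $i<k$, the shifts $L_i(z_1),\dots,L_i(z_q)$ are independent and uniform in $G$. So, for a suitable $R=Q^{O(1)}$, Corollary \ref{products} and the union bound show that with probability at least $1-e^{-mqQ}$ all these functions have $\|\cdot\|_{[R']}$ at most 2. When that happens we may halve them and apply the inductive hypothesis, which bounds the inner average by $2^k$. Otherwise it is at most $e^{mqQ}$. Thus $\|D\|_q^q\leq2^k+1$, and
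\[e^{Q/q}\|D\|_q\leq\bigl(e^Q(2^k+1)\bigr)^{1/q}\leq e^{1/(2Q)}\leq1+1/Q.\qedhere\]
\end{proof}

The reason for including $U$ is that an orthogonal matrix can fix a vector with positive entries and still have a negative diagonal entry.

\begin{corollary}\label{count}
For every $Q$ there is $R=Q^{O(1)}$ with the following property. If each $w_i$ is non-negative, $(Q,i)$-structured and $(Q,R)$-spread, then $\Lambda(w_1,\dots,w_m)\leq1+1/Q$. If in addition $\E w_i\geq1-1/Q$ for every $i$, then
\[|\Lambda(w_1,\dots,w_m)-1|\leq17^m/Q.\]
\end{corollary}

\begin{proof}
The first assertion is the case $k=m$, $|\Omega|=1$ of Proposition \ref{matrix}. For the second, let $\Lambda_I$ be the average obtained when $w_i$ is replaced by 1 for every $i\notin I$, and put $\delta_I=1-\Lambda_I$. We show by induction on $|I|$ that $\delta_I\leq17^{|I|}/Q$. This is clear if $|I|\leq1$.

Otherwise, relabel the forms so that $1,2\in I$. Apply Proposition \ref{matrix} with $\Omega=\{0,1\}$, $a_0=b_0=1$, $a_1=w_1$, $b_1=w_2$ and
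\[\pi=\Bigl(\frac34,\frac14\Bigr),\qquad U=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix},\]
again replacing $w_i$ by 1 for $i\notin I$. We obtain
\[\tfrac38\bigl(\Lambda_{I\setminus\{1,2\}}+\Lambda_{I\setminus\{1\}}+\Lambda_{I\setminus\{2\}}\bigr)-\tfrac18\Lambda_I\leq1+1/Q.\]
Equivalently, $\delta_I\leq3(\delta_{I\setminus\{1,2\}}+\delta_{I\setminus\{1\}}+\delta_{I\setminus\{2\}})+8/Q$, which completes the induction.
\end{proof}

\section{From structured functions to arbitrary ones}

A power of a dual function is structured, and Lemma \ref{localize} makes it spread on some affine subspace. We shall use this to exchange the functions $f_i$ for structured ones, and we shall do so twice: once to show that $\Lambda$ is bounded, and once to show that it is small.

For a subspace $K$ and a point $x\in G^d$, write
\[\Lambda_{x,K}(f_1,\dots,f_m)=\E_{z\in K^d}\prod_if_i(L_i(x)+L_i(z)).\]
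This is the average $\Lambda$, formed in $K$, of the restrictions of the $f_i$ to the cosets $L_i(x)+K$. If $D$ is the $k$th dual function of the $f_i$, and $g$ is a function on a coset $V$ of $K$, then
\begin{equation}\label{local}
\E_V(gD)=\E_{x:\,L_k(x)\in V}\ \Lambda_{x,K}(f_1,\dots,f_{k-1},g,f_{k+1},\dots,f_m).
\end{equation}
In this expectation $L_i(x)$ is uniform on $G$ for every $i\neq k$. For the rest of the paper we set $B=2\cdot4^m$.

\begin{proposition}\label{bounded}
For every $Q$ there is $R=Q^{O(1)}$ such that $|\Lambda(f_1,\dots,f_m)|\leq B$ whenever all the $f_i$ are $(Q,R)$-spread.
\end{proposition}

\begin{proof}
We may assume that the $f_i$ are non-negative. We prove by induction on $k$ that the bound $2\cdot4^k$ holds, for some $R=Q^{O(1)}$, under the extra assumption that $f_i$ is $(Q,i)$-structured for every $i>k$. The case $k=0$ is Corollary \ref{count}, and the case $k=m$ is what we want.

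Let $k\geq1$, let $D$ be the $k$th dual function, and put $q=2Q$. By \eqref{holder} we have $\Lambda(f_1,\dots,f_m)\leq2\|D\|_q$, so we may assume that $\|D\|_q\geq1$. The function $u=D^q$ is $(Q',k)$-structured with $Q'=mqQ$. Let $R'$ be given by the inductive hypothesis for $Q'$, and let $V$ be given by Lemma \ref{localize} applied to $u$, $Q'$ and $R'$.

On $V$, the function $g=u/(2\E_Vu)$ is $(Q',k)$-structured and $(Q',R')$-spread. If $R\geq R'+4Q'R'^2$, then the inductive hypothesis applies to every term of \eqref{local}, and so $\E_V(gD)\leq2\cdot4^{k-1}$. On the other hand,
\[2\E_V(gD)=\frac{\E_VD^{q+1}}{\E_VD^q}\geq(\E_VD^q)^{1/q}\geq\|D\|_q.\]
Hence $\Lambda(f_1,\dots,f_m)\leq2\cdot4^k$.
\end{proof}

\begin{corollary}\label{tail}
For every $Q$ there is $R=Q^{O(1)}$ such that every dual function $D$ of $(Q,R)$-spread functions satisfies $|D|\leq2B$ outside a set of density at most $e^{-Q}$.
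\end{corollary}

\begin{proof}
Suppose that $S=\{|D|>2B\}$ has density more than $e^{-Q}$. Let $R'$ be given by Proposition \ref{bounded}, and let $V$ be given by Lemma \ref{localize} applied to $1_S$, $Q$ and $R'$. Then $g=1_S\sgn(D)/(2\E_V1_S)$ is $(Q,R')$-spread on $V$, and $\E_V(gD)>B$. If $R\geq R'+4QR'^2$, this contradicts \eqref{local} and Proposition \ref{bounded}.
\end{proof}

For the second exchange we need a notion of uniformity that survives restriction to subspaces.

\begin{definition}
An \emph{even cover of complexity $R$} is a random affine subspace $V$, always of codimension at most $R$, such that a uniformly chosen point of $V$ is uniformly distributed on $G$. Let $\|f\|_{u(R)}$ be the maximum, over all such covers, of the expectation of $|\E_Vf|$.
\end{definition}

This is a seminorm, and we record three properties of it. First, the cosets of the kernel of a character form an even cover, so $\|\hat f\|_\infty\leq\|f\|_{u(R)}$. Secondly, if $\|w\|_{[R]}\leq1$, then $\E_Vw\leq1$ for every $V$ in a cover, so
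\begin{equation}\label{flat}
\|w-1\|_{u(R)}=1-\E w.
\end{equation}
Thirdly, even covers of the cosets of a subspace $K$ combine to give an even cover of $G$, so
\begin{equation}\label{inherit}
\E_{y\in G}\|f|_{y+K}\|_{u(R)}\leq\|f\|_{u(R+\codim K)}.
\end{equation}

Here is the main result of the section. It makes sense, and is trivial, when $m=1$.

\begin{theorem}\label{control}
For every $Q$ there is $R=Q^{O(1)}$ such that if $f_1,\dots,f_m$ are $(Q,R)$-spread, then
\[|\Lambda(f_1,\dots,f_m)|\leq\min_j\|f_j\|_{u(R)}+1/Q.\]
\end{theorem}

The proof is by induction on $m$, so we assume the theorem for every non-empty proper subsystem. Most of the work lies in the case where all the functions are highly uniform.

\begin{lemma}\label{null}
Under this assumption, for every $Q$ there is $R=Q^{O(1)}$ such that if every $f_i$ is $(Q,R)$-spread and satisfies $\|f_i\|_{u(R)}\leq1/R$, then $|\Lambda(f_1,\dots,f_m)|\leq1/Q$.
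\end{lemma}

\begin{proof}
We prove this by induction on $k$ under the following extra assumption: for each $i>k$ we have $f_i=(w_i-1)/2$, where $w_i$ is non-negative, $(Q,i)$-structured and $(Q,R)$-spread. The case $k=m$ is the lemma.

Suppose that $k=0$. Then $\E w_i\geq1-2/R$ for every $i$. In the notation of the proof of Corollary \ref{count},
\[\Lambda(f_1,\dots,f_m)=2^{-m}\sum_I(-1)^{m-|I|}(\Lambda_I-1).\]
That corollary, with parameter $17^mQ$, shows that $|\Lambda_I-1|\leq1/Q$ for every $I$.

Now let $k\geq1$, and suppose that $|\Lambda(f_1,\dots,f_m)|>1/Q$. Let $D$ be the $k$th dual function and put $\theta=1/(4Q)$. Since $\|f_k\|_1\leq1$ and $\|f_kD\|_\infty\leq e^{mQ}$, there is a sign $\sigma$ such that $\{\sigma D\geq2\theta\}$ has density at least $\theta e^{-mQ}$. We can therefore choose an even $q=O(Q^2)$ for which the function
\[u=\Bigl(\frac{2B+\sigma D}{2B+\theta}\Bigr)^q\]
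has mean at least $(4B+4)/\theta$. By Lemma \ref{closure} and convexity, $u$ is $(Q',k)$-structured for some $Q'=Q^{O(1)}$, which we take to be at least $100Q$.

Choose $R'=Q^{O(1)}$ large enough for three results with parameter $Q'$: the case $k-1$, Proposition \ref{bounded}, and Theorem \ref{control} for the system without $L_k$. Let $V=y+K$ be given by Lemma \ref{localize} applied to $u$, $Q'$ and $R'$. On $V$, define
\[w=\frac{u}{(1+1/R')\E_Vu}\qquad\text{and}\qquad g=\frac{w-1}2.\]
Then $w$ is non-negative and $(Q',k)$-structured, both $w$ and $g$ are $(Q',R')$-spread, and $\|g\|_{u(R')}\leq1/R'$ by \eqref{flat}. The bound $\codim V\leq4Q'R'^2$ does not involve $R$, so we are still free to take $R$ as large a power of $Q$ as we need. We estimate $\E_V(gD)$ in two ways.

Wherever $|D|\leq2B$ we have $u(\sigma D-\theta)\geq-(2B+1)$. Indeed, either $\sigma D\geq\theta$, or else $u\leq1$. By Corollary \ref{tail}, applied with a sufficiently large power of $Q$, the remaining points contribute at most 1 in modulus to $\E_V(u(\sigma D-\theta))$. Hence
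\[\sigma\E_V(uD)\geq\theta\E_Vu-(2B+2)\geq\tfrac12\theta\E_Vu,\]
and so $\sigma\E_V(wD)\geq\theta/3$. Next, use \eqref{local} with the constant function 1 in position $k$. Theorem \ref{control} for the system without $L_k$, followed by \eqref{inherit}, gives $|\E_VD|\leq1/R+1/Q'$. Therefore
\begin{equation}\label{lower}
|\E_V(gD)|\geq\frac1{24Q}-\frac1{2R}-\frac1{2Q'}.
\end{equation}

For an upper bound we use \eqref{local} with $g$ itself. By \eqref{inherit} and Markov's inequality, for all but a proportion $mR'/R$ of the $x$ in that expectation we have $\|f_i|_{L_i(x)+K}\|_{u(R')}\leq1/R'$ for every $i\neq k$. For these $x$ the case $k-1$ applies, and bounds the local average by $1/Q'$. For the other $x$, Proposition \ref{bounded} bounds it by $B$. Thus
\[|\E_V(gD)|\leq\frac1{Q'}+\frac{mBR'}R.\]
Since $Q'\geq100Q$, this contradicts \eqref{lower} once $R\geq100mBQR'$.
\end{proof}

To reach the general case we make all the functions uniform, up to additive constants, by an energy increment.

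\begin{proof}[Proof of Theorem \ref{control}]
Put $Q_1=(2\cdot3^m+B)Q$. Let $R_1\geq Q_1$ be large enough for Lemma \ref{null}, Proposition \ref{bounded} and the theorem for proper subsystems, all with parameter $Q_1$. Let $R=mQ_1R_1^3+2R_1$.

By a \emph{cell} we mean a set $x+K^d$, where $K$ is a subspace of $G$. For such a cell, let $\alpha_i$ be the average of $f_i$ over $L_i(x)+K$. Call the cell \emph{regular} if $\|f_i|_{L_i(x)+K}-\alpha_i\|_{u(R_1)}\leq1/R_1$ for every $i$. We consider random cells with the property that a uniform point of the cell is uniform on $G^d$, starting with the single cell $G^d$. The \emph{energy} is the expectation of $\sum_i\alpha_i^2$. It is at most $m$ as long as $\codim K\leq R$.

Suppose that a cell fails to be regular at the index $i$. Take an even cover $V'$ of $L_i(x)+K$ that witnesses this, and let $K'$ be the subspace of which $V'$ is a coset. Choose $x'$ uniformly from the cell subject to $L_i(x')\in V'$, and replace the cell by $x'+(K')^d$. A uniform point of the new cell is uniform in the old one. So the conditional expectation of each $\alpha_j$ is unchanged, while the new value of $\alpha_i$ has conditional variance more than $R_1^{-2}$.

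If the cell is irregular with probability more than $1/Q_1$, then treating all irregular cells in this way increases the energy by more than $Q_1^{-1}R_1^{-2}$. We therefore reach a random cell that is regular with probability at least $1-1/Q_1$ and always has $\codim K\leq mQ_1R_1^3$.

On a regular cell, write $f_i=\alpha_i+2h_i$. Each $h_i$ is $(Q_1,R_1)$-spread and has $\|h_i\|_{u(R_1)}\leq1/R_1$. Expand $\Lambda_{x,K}(f_1,\dots,f_m)$ accordingly. The average of the $h_i$ over any non-empty subsystem is at most $2/Q_1$ in modulus, by Lemma \ref{null} for the whole system and by the inductive hypothesis for the others. Hence, for any $j$,
\[|\Lambda_{x,K}(f_1,\dots,f_m)|\leq|\alpha_j|+2\cdot3^m/Q_1.\]
On an irregular cell the local average is at most $B$ in modulus. Finally, $\Lambda$ is the expectation of $\Lambda_{x,K}$, and $L_j(x)+K$ is an even cover of complexity $R$. Taking expectations proves the theorem.
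\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to pass from the seminorm $\|\cdot\|_{u(R)}$ to Fourier coefficients. We do so by approximating each $f_i$ by a bounded function, to which Theorem \ref{manners} can be applied directly.

\begin{lemma}\label{model}
Let $t$ be a positive integer and suppose that $\|f\|_{[tR]}\leq1$. Then there is a function $g:G\to[-1,1]$ with $\|f-g\|_{u(R)}\leq t^{-1/2}$.
\end{lemma}

\begin{proof}
Consider random pairs $(V,\sigma)$ in which $V$ is an even cover of complexity $R$ and $\sigma=\pm1$. Let $\mathcal T$ be the set of functions $\phi$ that arise as the expectation of $\sigma\mu_V$ for such a pair. This set is compact and convex, and $\|h\|_{u(R)}=\max_{\phi\in\mathcal T}\sp{h,\phi}$ for every $h$. Since $\max_{|g|\leq1}\sp{g,\phi}=\|\phi\|_1$, the minimax theorem reduces our task to showing that
\[\sp{f,\phi}\leq\|\phi\|_1+t^{-1/2}\qquad\text{for every }\phi\in\mathcal T.\]

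Choose $y\in G$ uniformly. Given $y$, choose $(V_1,\sigma_1),\dots,(V_t,\sigma_t)$ independently from the law of $(V,\sigma)$ weighted by $\mu_V(y)$. This is a probability distribution because the cover is even. Let $\bar\sigma=t^{-1}\sum_l\sigma_l$. Given $y$, it has mean $\phi(y)$ and variance at most $1/t$. Given all the pairs, $y$ is uniform on $V_1\cap\dots\cap V_t$, which has codimension at most $tR$. Therefore
\[\sp{f,\phi}=\E\bigl(f(y)\bar\sigma\bigr)\leq\|f\|_{[tR]}\,\E|\bar\sigma|\leq\|\phi\|_1+t^{-1/2}.\qedhere\]
\end{proof}

This yields a transference principle, from which both results of the introduction follow.

\begin{theorem}\label{transfer}
For every square-independent system over $\F_p$ there is a constant $C$ with the following property. If $0<\eps\leq1/2$, $M\geq2$ and $f_1,\dots,f_m:\F_p^n\to[-M,M]$ satisfy \eqref{hyp}, then there are $g_1,\dots,g_m:\F_p^n\to[-1,1]$ with $\|\hat f_i-\hat g_i\|_\infty\leq\eps$ for every $i$ and
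\[|\Lambda(f_1,\dots,f_m)-\Lambda(g_1,\dots,g_m)|\leq\eps.\]
\end{theorem}

\begin{proof}
Let $Q$ be the least integer that is at least $\max(\log M,3m/\eps)$, and let $R$ be given by Theorem \ref{control}. If $C$ is large enough, then \eqref{hyp} implies that every $f_i$ is $(Q,Q^2R)$-spread. Lemma \ref{model} gives functions $g_i$ with
\[\|\hat f_i-\hat g_i\|_\infty\leq\|f_i-g_i\|_{u(R)}\leq1/Q.\]
The difference of the two averages is
\[\sum_{j=1}^m\Lambda(g_1,\dots,g_{j-1},f_j-g_j,f_{j+1},\dots,f_m).\]
The functions $f_i$, $g_i$ and $(f_j-g_j)/2$ are all $(Q,R)$-spread. So Theorem \ref{control} bounds each term by $3/Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c$ be as in Theorem \ref{manners}, and put $\delta=\frac12(\eps/2)^{1/c}$. If $C$ is large enough, then $\|\hat f_j\|_\infty\leq\delta$, and Theorem \ref{transfer} applies with $\delta$ in place of $\eps$. The resulting function $g_j$ has $\|\hat g_j\|_\infty\leq2\delta$. By Theorem \ref{manners},
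\[|\Lambda(f_1,\dots,f_m)|\leq(2\delta)^c+\delta\leq\eps.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{sets}]
For (i), write
\[\Lambda(\mu_{A_1},\dots,\mu_{A_m})-1=\sum_j\Lambda(1,\dots,1,\mu_{A_j}-1,\mu_{A_{j+1}},\dots,\mu_{A_m}).\]
Divide every function by $2\lambda$, and apply Theorem \ref{main} to each term with $M=2/\alpha$ and $\eps=\eta/(m(2\lambda)^m)$.

For (ii), apply Theorem \ref{transfer} to $f_i=\mu_{A_i}/(1+\eta)$, with $M=2/\alpha$ and $\eps=\eta$. Then $\E g_i\geq1-2\eta$ and $g_i\leq1$, so $\|1-g_i\|_1\leq2\eta$. It follows that $|\Lambda(g_1,\dots,g_m)-1|\leq2m\eta$, and hence that $\Lambda(\mu_{A_1},\dots,\mu_{A_m})=1+O_m(\eta)$.
\end{proof}

\section{Remarks}\label{remarks}

The codimension in \eqref{hyp} has the right shape as a function of $M$. Suppose that the forms are linearly dependent, and relabel them so that $c_1L_1+\dots+c_kL_k=0$ is a minimal relation. Given $R$, put $\beta=1/(2R)$ and $n=(12R)^k$, and for $i\leq k$ let
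\[w_i(y)=\prod_{t=1}^n\bigl(1+\beta\cos(2\pi c_iy_t/p)\bigr).\]
On an affine subspace of codimension at most $R$, some $n-R$ of the coordinates are independent and uniform, so $\|w_i\|_{[R]}\leq(1+\beta)^R\leq2$. Put $f_i=(w_i-1)/3$ for $i\leq k$ and $f_i=1$ for $i>k$. Then $\|f_i\|_{[R]}\leq1$, $\|\hat f_1\|_\infty\leq1/R$, and the $f_i$ are bounded by $M=e^{\beta n}=\exp(O(R^{k-1}))$. Any $k-1$ of $L_1,\dots,L_k$ are independent, so
\[\Lambda(f_1,\dots,f_m)\geq3^{-k}\bigl((1+(\beta/2)^k)^n-1\bigr)\geq1.\]
Thus, even for $\eps=1/2$, one must test codimensions of order at least $(\log M)^{1/(k-1)}$. Square independence cannot be dropped either, as is shown by the bounded examples in \cite{GW1}.

Our result falls short of the ideal statement in two respects. The exponent of $\log M$ that we obtain depends on the system, whereas an absolute exponent may well suffice. Also, we have not been able to remove the dependence of the codimension on $\eps$. The natural conjecture is that $|\Lambda(f_1,\dots,f_m)|=O(\|\hat f_1\|_\infty^{c})$ for some $c>0$, whenever the $f_i$ are bounded by $M$ and $\|f_i\|_{[R]}\leq1$ with $R=(1+\log_2M)^C$. Theorem \ref{main} gives this up to an additive error $(\log M)^{-A}$, for any fixed $A$ and a suitable $C$, and Theorem \ref{manners} gives it when $\|\hat f_1\|_\infty$ is smaller than a suitable negative power of $M$. We leave the range in between open.

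One would also like analogues for systems of higher true complexity, with polynomial varieties in place of subspaces, and for $\Z_N$, with Bohr sets. We have not proved either. Our argument repeatedly uses the fact that restricting to a subspace produces a problem of exactly the same kind, and this would need a substitute in both settings.

\end{document}
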